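# Mean field games with absorption and common noise: existence under instantaneous contagion, and failure of strong existence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burzoni and Campi proved that mean field games with absorption and common noise have weak equilibria when the effect of absorbed players on the survivors is smoothed in time. We remove the smoothing. Weak equilibria exist in every dimension, for instantaneous contagion of any strength and direction, and their jumps satisfy the physical upper bound. We also show that "weak" cannot be replaced by "strong" in our theorem. We construct a game with smooth coefficients and nondegenerate noises whose equilibrium is unique in law but is not a function of the common noise.

## 1. Known results and what is new

**Absorption.** Mean field games with absorption and no common noise were studied in [CF, CGL]. With common noise, the best existence theorem known to us is that of Burzoni and Campi [BC, Theorem 3.6]. It gives a weak equilibrium for
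$$dX_t=b(t,X_t,\langle h,\mu_t\rangle,\alpha_t)\,dt+\sigma\,dW_t+\sigma^0dB_t+\eta(t)\,d(k*L)_t ,$$
where $L_t$ is the surviving mass and $k$ is a smooth kernel. It assumes bounded coefficients, a continuous drift affine in the control, a continuous running reward strictly concave in the control, invertible $\sigma$ and $\sigma^0$, and a Lebesgue-null boundary. The kernel is introduced there as an approximation: it turns contagion into a bounded drift.

**Instantaneous contagion.** Without the kernel, $L$ can be forced to jump [HLS]. For uncontrolled dynamics on a half-line with common noise, solutions were constructed in [LS, HPRRS]. The latter paper allows variable volatility and proves the half-line form of the jump bound (2) below. Control by a central planner is treated in [CRR], and particular games with default contagion in [NS, EIL]. We know of no general existence theorem for drift-controlled games with instantaneous contagion.

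**Strong equilibria.** Carmona, Delarue and Lacker [CDL] proved that weak equilibria exist in great generality when there is no absorption. Equilibria adapted to the common noise are known to exist under monotonicity or related structural assumptions [CDL, Ah, BHYY], under submodularity [D], and when one conditions only on the current value of the noise [TW]. Weak equilibria that are not strong are also known [CDL]. We know of no earlier smooth game that has a weak equilibrium and no strong one.

**New results.**

1. Theorem A proves existence with unsmoothed contagion, in any dimension, for a class of domains that includes all convex and all Lipschitz domains. It also contains [BC, Theorem 3.6], without the boundary condition, strict concavity, invertibility of $\sigma^0$ or continuity in $x$.
2. Corollary B treats the bank-run model of [BC, Example 2.2] with no smoothing and no idiosyncratic noise in the bank's assets.
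3. Theorem C shows that strong existence fails in the class of Theorem A, and in that of [CDL].

The example in Theorem C has a reward of linear growth that depends on several moments, so it lies outside the narrower class of [BC]. We do not study $N$-player approximations.

Delay approximations and filled-in jumps go back, in this context, to [DIRT]. Lemma 4 adapts the concatenation idea of Brunick and Shreve [BS]; compare the projection arguments in [LL]. Theorem C is in the spirit of the discrete-time example of Harris, Reny and Robson [HRR] on public randomization.

## 2. The model and the results

Fix $T>0$, an open set $O\subset\mathbb R^d$, a compact convex subset $A$ of a Euclidean space, $d\times d$ matrices $\sigma,\sigma^0$ with $\sigma$ invertible, and a continuous $\eta:[0,T]\to\mathbb R^d$. Let $\mathcal C=C([0,T];\mathbb R^d)$. The canonical space $(\Omega^1,P^1)$ carries a Brownian motion $W$ and an independent square-integrable $\xi\in O$ with law $\mu_{0-}$.

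Let $\mathcal M$ be the space of sub-probabilities on $\mathbb R^d$ with finite first moment, with convergence tested on continuous functions of at most linear growth.

An **environment** is a probability space $(\Omega^0,\mathcal G,P^0)$ with a process $B$ and a càdlàg $\mathcal M$-valued process $\mu$ such that:

- the loss $\Lambda_t=1-\mu_t(\mathbb R^d)$ is nondecreasing (we set $\Lambda_{0-}=0$);
- $B$ is a $d$-dimensional Brownian motion in the filtration $(\mathcal G_t)$ generated by $(B,\mu)$.

Filtrations are always augmented to satisfy the usual conditions. On $\Omega^0\times\Omega^1$, with $P=P^0\otimes P^1$, let $(\mathcal F_t)$ be generated by $(\xi,W,B,\mu)$. Put $X_{0-}=\xi$ and
$$U_t=\xi+\sigma W_t,\qquad \gamma_t=\sigma^0B_t+\int_{[0,t]}\eta\,d\Lambda,\qquad X_t=U_t+\gamma_t .$$
The player is absorbed at
$$\tau=\inf\{t\in[0,T]:\ [X_{t-},X_t]\not\subset O\}\in[0,T]\cup\{\infty\}.$$
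If $\tau\le T$, the exit point $X^\dagger$ is the first point of the segment $[X_{\tau-},X_\tau]$ outside $O$. When $O$ is convex or $X$ is continuous, $\tau$ is the usual exit time.

The coefficients may depend on
$$z_t=(B_{\cdot\wedge t},\mu_t,\Lambda 1_{[0,t]})\in\mathcal C\times\mathcal M\times\mathcal L,$$
where $\mathcal L$ is the set of $[0,1]$-valued elements of $L^1(0,T)$. Write $z=(w,m,\ell)$ for a generic point. We always assume:

**(A)** The functions $b(t,x,z,a)$, $f(t,x,z,a)$, $G(t,x)$ and $g(x,z)$ are Borel, and continuous in $(m,\ell,a)$ when the other variables are fixed. The drift $b$ is bounded and affine in $a$, and $f$ is concave in $a$. Moreover $|f|+|G|+|g|\le C(1+|x|+\int|y|\,m(dy))$.

Set
$$\beta_t(a)=\sigma^{-1}b(t,X_t,z_t,a),\qquad F_t(a)=1_{t<\tau}f(t,X_t,z_t,a),$$
$$\Gamma=1_{\tau\le T}\,G(\tau,X^\dagger)+1_{\tau>T}\,g(X_T,z_T).$$
An **admissible control** is an $A$-valued $(\mathcal F_t)$-progressive process $\alpha$. As in [BC], controls act by a change of measure. Let $dD^\alpha_t=D^\alpha_t\,\beta_t(\alpha_t)\cdot dW_t$ with $D_0^\alpha=1$, and let $P^\alpha=D^\alpha_TP$. Then $W^\alpha=W-\int\beta_t(\alpha_t)dt$ is a $P^\alpha$-Brownian motion and
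$$dX_t=b(t,X_t,z_t,\alpha_t)\,dt+\sigma\,dW^\alpha_t+\sigma^0dB_t+\eta(t)\,d\Lambda_t .$$
The reward is
$$J(\alpha)=\mathbb E\Big[\int_0^TD^\alpha_tF_t(\alpha_t)\,dt+D^\alpha_T\Gamma\Big].$$

A **weak equilibrium** is an environment together with an admissible $\alpha$ that maximizes $J$ and satisfies
$$\mu_t=P^\alpha(X_t\in\cdot\,,\ \tau>t\mid\mathcal G),\qquad t\in[0,T].\tag{1}$$
For admissible $\alpha$, conditioning on $\mathcal G_t$ gives the same measure. The equilibrium is **strong** if $\mu$ is adapted to the filtration of $B$.

Let $C_t(y)=\{x:[x,x+y\eta(t)]\not\subset O\}$. This is the closed set of positions absorbed by a loss of size $y$ at time $t$.

**Theorem A.** *Assume (A) and one of the following.*

**(I)** *$\eta=0$.*

**(II)** *The following three conditions hold.*

- *$b$ and $f$ are continuous in $(x,z,a)$, and $G$ and $g$ are continuous.*
- *$\mathbb R^d\setminus\overline O$ has positive upper Lebesgue density at every point of $\partial O$.*
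- *$\mu_{0-}$ has a density, or its support is at positive distance from $O^c$.*

*Then there is a weak equilibrium such that, almost surely, for all $t\in[0,T]$,*
$$\Delta\Lambda_t\le\inf\{y\ge0:\ \mu_{t-}(C_t(y))<y\}.\tag{2}$$

Consistency alone says that $y=\Delta\Lambda_t$ solves $y=\mu_{t-}(C_t(y))$. The bound (2) excludes self-fulfilling jumps that a gradual cascade could not reach.

Case (I) contains [BC, Theorem 3.6], where convexity of $A$ is implicit in the concavity hypothesis. Indeed,
$$(k*L)'_t=k(0)\mu_t(\mathbb R^d)+\int_0^tk'(t-s)(1-\Lambda_s)\,ds$$
is a bounded continuous function of $z_t$, so the smoothed contagion can be included in $b$. The immersion condition of [BC] holds because $(\mathcal F_t)$ is itself generated by $(\xi,W,B,\mu)$.

For the bank run, take $d=1$, $O=(0,\infty)$ and $\eta=0$. Here $X$ is a depositor's trust and $\tau$ is the time she runs. The bank's assets and failure time are
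$$S_t=s_0+ct+\varsigma B_t-\int_{[0,t]}e^{rs}d\Lambda_s,\qquad \zeta=\inf\{t:S_t\le0\},$$
with $s_0>0$ and $\varsigma\neq0$. Let $b,f$ be bounded continuous functions of $(t,X_t,S_t,\Lambda_t,a)$, respectively affine and concave in $a$; $f=0$ is allowed. With a deposit $p_0>0$ and $\bar\tau=\tau\wedge T$, replace the rewards by
$$F_t=1_{t<\tau\wedge\zeta}\,f,\qquad \Gamma=1_{\bar\tau<\zeta}\min(p_0e^{r\bar\tau},S_{\bar\tau}).$$
Nothing is paid after $\zeta$, so the flow after $\zeta$ is immaterial.

**Corollary B.** *This bank-run game has a weak equilibrium.*

**Theorem C.** *For every $\varepsilon>0$ there is a game satisfying (A) and (I) that has no strong equilibrium. It has $O=\mathbb R^5$, $\xi=0$, $\sigma=I$, $\sigma^0=\varepsilon I$, drift $c(t)a$ with $c$ smooth, and running reward $-|a|^2/2$. Its terminal reward is a smooth function of $x$ and of finitely many integrals of smooth functions against $\mu_T$.*

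*All its weak equilibria have the same law of $(B,\mu)$. In each, a fixed continuous function of $\mu_T$ is a fair coin independent of $B$.*

*The same holds with $\sigma^0$ of rank one and terminal reward $x\cdot y(\int x'\mu_T(dx'))$, where $y\in C_b^\infty$.*

## 3. Flows and stability

### A compact space of flows

We work with $\nu_t$, the translate of $\mu_t$ by $-\gamma_t$. It has the same mass as $\mu_t$, so $(B,\nu)$ and $(B,\mu)$ determine each other and generate the same filtration.

Let $\bar{\mathcal F}_t=\mathcal G\vee\sigma(\xi,W_s:s\le t)$. Call an $A$-valued process a **generalized control** if it is $(\bar{\mathcal F}_t)$-progressive. Such a control may anticipate the environment. Since $W$ is an $(\bar{\mathcal F}_t)$-Brownian motion, $D^\alpha$ and $J(\alpha)$ still make sense. Each positive or negative moment of $D^\alpha_t$ under $P^1$ has a deterministic bound that depends neither on $\alpha$ nor on the environment.

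Define the output flow $N^\alpha$ by
$$\langle\varphi,N^\alpha_t\rangle=\mathbb E^1[D^\alpha_T\,\varphi(U_t)1_{\tau>t}].$$
Then (1) reads $N^\alpha=\nu$.

Because $b$ is bounded, all $N^\alpha_t$ lie in a fixed compact set $\mathcal K=\{m\in\mathcal M:\int|x|^2dm\le C_0\}$. Take $\varphi_0=1$ and nonnegative $\varphi_1,\varphi_2,\ldots\in C_c^\infty$ with dense span in $C_0(\mathbb R^d)$. These functions determine the topology of $\mathcal K$. Put
$$k_j=\|b\|_\infty\|\nabla\varphi_j\|_\infty+\tfrac12\|\mathrm{tr}(\sigma\sigma^\top\nabla^2\varphi_j)\|_\infty .$$
Let $\mathsf E$ be the convex set of right-continuous $\nu:[0,T]\to\mathcal K$ for which each $\langle\varphi_j,\nu_t\rangle-k_jt$ is nonincreasing. Give it the topology of convergence in measure for $dt+\delta_T$.

By Helly's theorem, $\mathsf E$ is compact and metrizable. Convergence $\nu^n\to\nu$ implies $\nu^n_t\to\nu_t$ at $t=T$ and at every continuity point $t\in(0,T)$. In particular $d\Lambda^n\to d\Lambda$ weakly on $[0,T]$. Itô's formula, together with $1_{\tau>t}\le1_{\tau>s}$ for $s<t$, shows that $N^\alpha\in\mathsf E$ almost surely.

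In Sections 3–5 every environment has $\nu\in\mathsf E$.

### Mass near the boundary

**Lemma 1.** *For $s_*>0$ and $M<\infty$,*
$$\lim_{r\downarrow0}\ \sup_{s\in[s_*,T],\,|v|\le M}P^1\big(0<\mathrm{dist}(U_s+v,O^c)\le r\big)=0 .$$
*If $\gamma$ is continuous and $\gamma_0=0$, then $P^1(\tau=t)=0$ for every $t\in[0,T]$.*

*Proof.* The variables $U_s+v$ are tight and have uniformly bounded densities. The sets $\{0<\mathrm{dist}(\cdot,O^c)\le r\}$ decrease to the empty set. This proves the first claim.

For the second, note that $\tau>0$. If $\tau=t$, then $0<\mathrm{dist}(X_s,O^c)\le|X_t-X_s|$ for all $s<t$. Let $s\uparrow t$ and use the first claim. ∎

### Filling in the jumps

The intervals $[t+\Lambda_{t-},t+\Lambda_t]$, $t\in[0,T]$, partition $[0,T+\Lambda_T]$. Let $\mathsf t(u)=t$ on the interval indexed by $t$, and $\mathsf t(u)=T$ on $[T+\Lambda_T,T+1]$. Let $\lambda(u)=(u-\mathsf t(u))\wedge\Lambda_T$. Both functions are nondecreasing and 1-Lipschitz. The continuous path
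$$\hat X(u)=U_{\mathsf t(u)}+\sigma^0B_{\mathsf t(u)}+\int_0^u\eta(\mathsf t(v))\,d\lambda(v),\qquad u\in[0,T+1],$$
runs through the segments $[X_{t-},X_t]$ in order. If $\hat\tau$ is its exit time from $O$, then $\tau=\mathsf t(\hat\tau)$ and $X^\dagger=\hat X(\hat\tau)$. We set $\mathsf t(\infty)=\infty$ and treat $\infty$ as an isolated point.

A superscript $n$ refers to the $n$-th environment.

**Lemma 2.** *Let $(B^n,\nu^n)$ and $(B,\nu)$ be environments on one probability space, with $(B^n,\nu^n)\to(B,\nu)$ almost surely in $\mathcal C\times\mathsf E$. In case (II), assume that $\mu_{0-}$ has a density or that $\Lambda_0=0$. Then $\tau^n\to\tau$ in probability, $\Gamma^n\to\Gamma$ in $L^2(P)$, and*
$$\sup_a|\beta^n(a)-\beta(a)|+\sup_a|F^n(a)-F(a)|\to0\quad\text{in }L^2(dt\otimes P).$$

*Proof.* The rewards are bounded by $C(1+\sup|U|+\sup|B^n|)$, which is square-integrable and has a law independent of $n$. So it suffices to prove convergence in measure.

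*Case (I).* We use the following fact. Suppose $Y^n\to Y$ almost surely in a Polish space, and all these variables have the same law. Then $\Phi(Y^n)\to\Phi(Y)$ in probability for every Borel map $\Phi$ into a separable metric space. Indeed, by Lusin's theorem $\Phi$ is uniformly continuous on a compact set of probability arbitrarily close to one.

Since $\eta=0$, the quantities $X_t^n$, $\tau^n$ and $1_{\tau^n\le T}G(\tau^n,X^{\dagger,n})$ are fixed Borel functions of $Y^n=(t,\xi,W,B^n)$. The fact therefore applies to them.

Let $\mathcal L_0\subset\mathcal L$ be the compact set of functions of variation at most 2. As a function of $(\nu^n_t,\Lambda^n1_{[0,t]},a)$, the drift is an element of $C(\mathcal K\times\mathcal L_0\times A)$, and this element is a fixed Borel function of $Y^n$. It therefore converges in measure, in the uniform norm. Its first two arguments converge for almost every $t$. This handles $b$, and $f$ and $g$ are treated in the same way.

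*Case (II).* Fix $\omega^0$. We have $(X^n_t,z^n_t)\to(X_t,z_t)$ for almost every $t$ and for $t=T$.

The generalized inverses $\mathsf t^n$ of $t+\Lambda^n_t$ converge pointwise to $\mathsf t$, hence uniformly. As $\Lambda^n_T\to\Lambda_T$, also $\lambda^n\to\lambda$ uniformly. It follows that $\hat X^n\to\hat X$ uniformly. By continuity of the coefficients, it remains to prove $\hat\tau^n\to\hat\tau$ almost surely.

Let $\hat\tau'$ be the exit time of $\hat X$ from $\overline O$. Uniform convergence gives
$$\hat\tau\le\liminf\hat\tau^n\le\limsup\hat\tau^n\le\hat\tau' .$$
We show that $\hat\tau=\hat\tau'$ $P^1$-almost surely. For compact $K$, consider the Borel set
$$Z_K=\{x:\ x+K\subset\overline O,\ x+K\not\subset O\}.$$
If $x\in Z_K$, then $x+v\in\partial O$ for some $v\in K$. The set $(\mathbb R^d\setminus\overline O)-v$ is disjoint from $Z_K$ and has positive upper density at $x$. So no point of $Z_K$ is a density point of $Z_K$, and $Z_K$ is Lebesgue-null.

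If $\hat\tau<\hat\tau'$, there is $q\le T+1$, rational or equal to $T+1$, with $\hat\tau\le q<\hat\tau'$. Then $\xi\in Z_K$ for $K=\hat X([0,q])-\xi$. For fixed $q$, this $K$ is independent of $\xi$. So the event is null when $\xi$ has a density.

If instead $\Lambda_0=0$, then $\hat\tau>0$, and we can choose a rational $s>0$ with $s+\Lambda_s<\hat\tau$. Then $U_s\in Z_K$ for $K=\hat X([s+\Lambda_s,q])-U_s$. For fixed $s$ and $q$, this $K$ is independent of $U_s$, which has a density. The event is again null. ∎

## 4. Generalized controls

Given finitely many generalized controls $\alpha^j$ and probability weights $p_j$, define their **mixture** by
$$\alpha=\frac{\sum_jp_jD^{\alpha^j}\alpha^j}{\sum_jp_jD^{\alpha^j}} .$$
Since $\beta$ is affine and $F$ is concave in $a$,
$$D^\alpha=\sum_jp_jD^{\alpha^j},\qquad N^\alpha=\sum_jp_jN^{\alpha^j},\qquad J(\alpha)\ge\sum_jp_jJ(\alpha^j).\tag{3}$$

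**Lemma 3.**

*(a) In the setting of Lemma 2, let $\alpha^n,\bar\alpha^n$ be generalized controls with $\alpha^n-\bar\alpha^n\to0$ in $dt\otimes P$-measure. Then $D_T^{n,\alpha^n}-D_T^{\bar\alpha^n}\to0$ in $L^2$ and $J^n(\alpha^n)-J(\bar\alpha^n)\to0$.*

*(b) Let $\alpha^n$ be generalized controls in a fixed environment. There are mixtures $\check\alpha^n$ of finitely many of $\alpha^n,\alpha^{n+1},\dots$ that converge in measure to a generalized control.*

*Proof.* (a) By Itô's isometry and Gronwall's lemma,
$$\mathbb E|D_T^{n,\alpha^n}-D_T^{\bar\alpha^n}|^2\le C\,\mathbb E\int_0^T(D^{\bar\alpha^n}_t)^2\,|\beta^n_t(\alpha^n_t)-\beta_t(\bar\alpha^n_t)|^2dt .$$
The last factor is bounded and tends to zero in measure, and the densities are bounded in $L^4$. So the right side tends to zero. Lemma 2 and uniform continuity in $a$ give $F^n(\alpha^n)-F(\bar\alpha^n)\to0$ in $L^2$. The claim for $J$ follows.

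(b) The pairs $(D^{\alpha^n},D^{\alpha^n}\alpha^n)$ are bounded in $L^2(dt\otimes P)$. By Mazur's lemma, convex combinations of their tails converge in norm to some $(D,R)$. By (3), these combinations equal $(D^{\check\alpha^n},D^{\check\alpha^n}\check\alpha^n)$ for mixtures $\check\alpha^n$. Since $\mathbb E[1/D_t^{\check\alpha^n}]\le C$, Fatou's lemma gives $D>0$ almost everywhere. Hence $\check\alpha^n\to R/D$ in measure. ∎

The next lemma says that a control consistent with the flow gains nothing from anticipation.

**Lemma 4.** *If a generalized control $\alpha$ satisfies $N^\alpha=\nu$, then some admissible control $\alpha^*$ satisfies $N^{\alpha^*}=\nu$ and $J(\alpha^*)\ge J(\alpha)$.*

*Proof.* Fix $n$ and let $t_i=iT/n$. For $t\in[t_i,t_{i+1}]$ put
$$\mathcal H^i_t=\mathcal G_{t_{i+1}}\vee\sigma(U_{t_i},1_{\tau>t_i})\vee\sigma(W_s-W_{t_i}:t_i\le s\le t).$$
The definitions give the following measurability property.

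**(M)** The quantities $U_t$, $1_{\tau>t}$, $\beta_t(\cdot)$ and $F_t(\cdot)$ are $\mathcal H^i_t$-measurable. The variable $\Gamma1_{t_i<\tau\le t_{i+1}}$ is $\mathcal H^i_{t_{i+1}}$-measurable, and $\Gamma1_{\tau>T}$ is $\mathcal H^{n-1}_T$-measurable.

Write $D=D^\alpha$. Using optional projections, define a generalized control by
$$\tilde\alpha_t=\frac{\mathbb E[D_t\alpha_t\mid\mathcal H^i_t]}{\mathbb E[D_t\mid\mathcal H^i_t]},\qquad t\in[t_i,t_{i+1}).$$
On $[t_i,t_{i+1}]$ let $M_t=\mathbb E[D_t\mid\mathcal H^i_t]$ and $\tilde M_t=\mathbb E[D^{\tilde\alpha}_t\mid\mathcal H^i_t]$.

The filtration $\mathcal H^i$ is obtained from $\mathcal H^i_{t_i}\subset\bar{\mathcal F}_{t_i}$ by adding the increments of $W$. Hence $\mathbb E[R\mid\mathcal H^i_t]=\mathbb E[R\mid\mathcal H^i_s]$ whenever $R$ is $\bar{\mathcal F}_s$-measurable and $t_i\le s\le t$. It follows that
$$\mathbb E\Big[\int_{t_i}^tH_s\cdot dW_s\,\Big|\,\mathcal H^i_t\Big]=\int_{t_i}^t\mathbb E[H_s\mid\mathcal H^i_s]\cdot dW_s ,$$
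first for simple $(\bar{\mathcal F}_t)$-progressive $H$, and then by isometry for all square-integrable ones. As $\beta$ is affine, $M$ and $\tilde M$ solve the same linear equation
$$dM_t=M_t\,\beta_t(\tilde\alpha_t)\cdot dW_t .$$

We show by induction that $N^{\tilde\alpha}=\nu$ on $[0,t_i]$. For $i=0$ this holds because $N_0$ does not depend on the control.

Suppose $N^{\tilde\alpha}_{t_i}=\nu_{t_i}=N^\alpha_{t_i}$. Test against $Z\varphi(U_{t_i})1_{\tau>t_i}$, with $Z$ bounded and $\mathcal G_{t_{i+1}}$-measurable. This gives $M_{t_i}=\tilde M_{t_i}$ on $\{\tau>t_i\}$. By the linear equation,
$$M_t=\tilde M_t\quad\text{on }\{\tau>t_i\},\qquad t\in[t_i,t_{i+1}].\tag{4}$$
Consequently $\mathbb E[N^{\tilde\alpha}_t\mid\mathcal G_{t_{i+1}}]=\mathbb E[N^\alpha_t\mid\mathcal G_{t_{i+1}}]=\nu_t$. Before time $t_{i+1}$, the control $\tilde\alpha$ depends on $\omega^0$ only through $\mathcal G_{t_{i+1}}$. So $N_t^{\tilde\alpha}$ is $\mathcal G_{t_{i+1}}$-measurable, and it equals $\nu_t$. This completes the induction.

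By (M), (4) and Jensen's inequality,
$$\mathbb E[D^{\tilde\alpha}_tF_t(\tilde\alpha_t)]=\mathbb E[M_tF_t(\tilde\alpha_t)]\ge\mathbb E[D_tF_t(\alpha_t)].$$
Splitting according to the interval containing $\tau$, (M) and (4) also give $\mathbb E[D_T^{\tilde\alpha}\Gamma]=\mathbb E[D_T\Gamma]$; the contribution of $\{\tau=0\}$ does not depend on the control. Thus $J(\tilde\alpha)\ge J(\alpha)$.

Now let $n$ vary and apply Lemma 3(b) to the controls $\tilde\alpha$. We obtain mixtures $\check\alpha^n\to\alpha^*$. By (3) and Lemma 3(a), $N^{\alpha^*}=\nu$ and $J(\alpha^*)\ge J(\alpha)$.

Each $\check\alpha^n$ anticipates by at most $T/n$. So $t\mapsto\check\alpha^n_{t-T/n}$, extended by a constant on $[0,T/n)$, is admissible. These processes converge to $\alpha^*$ in $L^2(dt\otimes P)$, by continuity of translations. Hence $\alpha^*$ has an admissible version. ∎

## 5. Proofs of Theorem A and Corollary B

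### Step 1. Countably many feedback rules

Consider the bounded variables
$$\tanh\xi^l,\quad\tanh W^l_q,\quad\tanh B^l_q,\quad\int_0^q\langle\varphi_j,\nu_u\rangle\,du,\qquad q\in\mathbb Q\cap[0,T].\tag{5}$$
They are continuous functions of $(\xi,W,B,\nu)$. Let $\mathsf a^1,\mathsf a^2,\dots$ enumerate all rules of the form
$$\mathsf a_t=\pi_A\Big(\sum_i1_{(s_i,s_i']}(t)\,Q_i\Big).$$
Here $\pi_A$ is the projection onto $A$, the sum is finite, and the endpoints are rational. Each $Q_i$ is a vector polynomial with rational coefficients in the variables (5) with $q\le s_i$.

In every environment these rules are $L^2$-dense among admissible controls. Indeed, the variables (5) with $q\le s$ generate a σ-field that contains $\mathcal F_u$ for all $u<s$, up to null sets. Polynomials in them are dense in its $L^2$ space, and $\pi_A$ is 1-Lipschitz.

### Step 2. Approximate equilibria

Fix $n\ge4$, $\delta_n=T/n$ and a probability vector $p=(p_1,\dots,p_n)$. Let $\mathsf D$ be the class of $\mathsf E$-valued flows that are adapted to a given Brownian motion $B$, start at $\mu_{0-}$, and have continuous loss. For $\nu\in\mathsf D$ set
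$$\Theta_p(\nu)_t=\sum_{j\le n}p_jN^{\mathsf a^j}_{(t-\delta_n)^+},$$
where the right side is computed in the environment $(B,\nu)$.

By Lemma 1, $\tau$ has no atoms in $[0,T]$ under $P^1$, so $\Theta_p$ maps $\mathsf D$ into $\mathsf D$. Together with Lemmas 2 and 3(a), the absence of atoms also shows that $(p,\nu)\mapsto\Theta_p(\nu)$ is continuous in probability.

If two flows agree on $[0,t]$, their images agree on $[0,t+\delta_n]$. So $n$ iterations, starting from the constant flow, produce a fixed point $\tilde\nu^p$. It is continuous in $p$, in probability.

The horizon might cut a delayed cascade short. To avoid this, we freeze the flow at a random time. Let $V_n$ be uniform on $[T-T/\sqrt n,T]$ and independent of $B$, and put $\nu^p_t=\tilde\nu^p_{t\wedge V_n}$. Then $(B,\nu^p)$ is an environment, still continuous in $p$.

The reward $J_j(p)$ of $\mathsf a^j$ in this environment is continuous in $p$, by Lemma 3(a). Kakutani's theorem gives a $p$ with $\sum_jp_jJ_j(p)=\max_{j\le n}J_j(p)$. Let $\nu^n$ be the corresponding flow, $\alpha^n$ the mixture of the $\mathsf a^j$ with weights $p$, and $D^n$, $N^n$ its density and output. Freezing does not affect the output up to time $V_n$. Therefore
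$$\nu^n_t=N^n_{(t\wedge V_n-\delta_n)^+},\qquad J^n(\alpha^n)\ge J^n(\mathsf a^j)\quad(j\le n).\tag{6}$$

The unfrozen output mass $h$ is nonincreasing, takes values in $[0,1]$, and is independent of $V_n$. The integral of $h(v-\delta_n)-h(v)$ over any interval is at most $\delta_n$. Hence
$$\mathbb E[D^n_T1_{V_n-\delta_n<\tau^n\le V_n}]\le n^{-1/2}.\tag{7}$$

### Step 3. The limit and its jumps

Since $\mathsf E$ is compact, Skorokhod's representation gives, along a subsequence, copies $(B^n,\nu^n,V_n)$ on one probability space with $(B^n,\nu^n)\to(B,\nu)$ almost surely. The control $\alpha^n$ is a function of $(\xi,W,B^n,V_n)$, so (6) and (7) persist.

The increments of $B^n$ after time $s$ are independent of the variables (5) with $q\le s$. This independence passes to the limit, so $(B,\nu)$ is an environment.

We now prove (2). Fix $\omega^0$ outside a null set and let $Q^n=D^n_TP^1$. Let $0<y<\Delta\Lambda_t$ and $r>0$. Choose times $s\le t\le t'$ as follows:

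- $s$ is a continuity point of $\nu$ in $(0,t)$, or $s=0$ if $t=0$;
- $t'$ is a continuity point of $\nu$ in $(t,T)$, or $t'=T$ if $t=T$.

Put $s_n=(s-\delta_n)^+$ and $u_n=\inf\{u\ge s:\Lambda^n_u\ge\Lambda^n_s+y\}$. For large $n$ we have $u_n\le t'\wedge V_n$, and (6) gives
$$Q^n(s_n<\tau^n\le u_n-\delta_n)=\Lambda^n_{u_n}-\Lambda^n_s\ge y .$$
Recall that $\Lambda^n$ is continuous. On this event, the exit point can be written as
$$U_{s_n}+\gamma^n_s+y'\eta(t)+e,\qquad y'=(\Lambda^n_{\tau^n}-\Lambda^n_s)^+\in[0,y].$$
With oscillations taken over $[s_n,t']$, the error satisfies
$$|e|\le\mathrm{osc}\,U+\mathrm{osc}\,(\sigma^0B^n)+\mathrm{osc}\,\eta+\|\eta\|_\infty(\Lambda^n_s-\Lambda^n_{s_n}).$$
The last term tends to zero, and the densities $D^n_T$ are bounded in $L^2(P^1)$. So if $t'-s$ is small and $n$ is large, the right side exceeds $r$ with $Q^n$-probability at most $r$.

On the same event, $U_{s_n}+\gamma^n_s+e\in C_t(y)$. By (6), the $Q^n$-law of $U_{s_n}+\gamma^n_s$ on $\{\tau^n>s_n\}$ is $\mu^n_s$. Hence
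$$\mu^n_s\big(\{x:\mathrm{dist}(x,C_t(y))\le r\}\big)\ge y-r .$$
If $t>0$, let $n\to\infty$ and then $s\uparrow t$, using the portmanteau theorem for this closed set. If $t=0$, simply note that $\mu^n_0=\mu_{0-}$. Finally let $r\downarrow0$. We obtain $\mu_{t-}(C_t(y))\ge y$, which proves (2).

In particular, $\Lambda_0=0$ when the support of $\mu_{0-}$ is at positive distance from $O^c$. So Lemmas 2 and 3 apply to our sequence.

### Step 4. Consistency and optimality

Regard each $\alpha^n$ as a generalized control in the limit environment. By Lemma 3(a), $D^n_T-D_T^{\alpha^n}\to0$ in $L^2$ and $J^n(\alpha^n)-J(\alpha^n)\to0$.

Let $Z$ be bounded and $\mathcal G$-measurable. We claim that
$$\mathbb E[Z\langle\varphi_j,N^{\alpha^n}_t\rangle]\to\mathbb E[Z\langle\varphi_j,\nu_t\rangle]\tag{8}$$
for $t=T$ and for all but countably many $t<T$. Put $t_n=(t\wedge V_n-\delta_n)^+$, which tends to $t$. By (6),
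$$\mathbb E[Z\langle\varphi_j,\nu^n_t\rangle]=\mathbb E[ZD^n_T\varphi_j(U_{t_n})1_{\tau^n>t_n}].$$
If $0<t<T$, $P(\tau=t)=0$ and $\nu$ is almost surely continuous at $t$, then (8) follows from $\tau^n\to\tau$.

For $t=T$ we know that $\nu^n_T\to\nu_T$, and that $1_{\tau^n>T}\to1_{\tau>T}$ in probability. In view of (7), it suffices to show that $P(V_n<\tau^n\le T)\to0$. The loss $\Lambda^n$ is constant after $V_n$, so on this event
$$0<\mathrm{dist}(X^n_{V_n},O^c)\le\mathrm{osc}_{[V_n,T]}(U+\sigma^0B^n).$$
The right side tends to zero. Lemma 1, applied for fixed $\omega^0$, completes the proof of (8).

By Lemma 3(b), mixtures of the tails of $(\alpha^n)$ converge to a generalized control $\alpha$. From (3), (8), Lemma 3(a) and right-continuity we get $N^\alpha=\nu$. Moreover, for each $j$,
$$J(\alpha)\ge\liminf_nJ^n(\alpha^n)\ge\lim_nJ^n(\mathsf a^j)=J(\mathsf a^j).$$
The last equality uses the continuity of the variables (5). By Step 1 and Lemma 3(a), $J(\alpha)$ is at least the reward of every admissible control. Lemma 4 now gives an admissible $\alpha^*$ that is both consistent and optimal. This proves Theorem A. ∎

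### Proof of Corollary B

Integration by parts shows that $S_t$ is a continuous function of $z_t$, so $b$ and $f$ satisfy (A). The proof above uses the rewards only through their growth bound, concavity, property (M) and Lemma 2. The first three are clear for the new rewards. We check Lemma 2, passing to a subsequence along which $\tau^n\to\tau$ almost surely.

The path $S$ has only downward jumps. Let $\underline S$ be its running minimum. The filled-in paths of $S^n$ converge uniformly to that of $S$, as in Lemma 2. Hence $(S^n_{t_n},\underline S^n_{t_n})\to(S_t,\underline S_t)$ if $t_n=t=T$, or if $t_n\to t\in(0,T)$ and $\Lambda$ is continuous at $t$. By Lemma 1, this applies almost surely to $t_n=\bar\tau^n$ and $t=\bar\tau$.

We have $\underline S_t>0$ for $t<\zeta$. Also $S_\zeta\le0$ and
$$S_{\zeta+u}-S_\zeta\le cu+\varsigma(B_{\zeta+u}-B_\zeta).$$
Since $\zeta$ is a $(\mathcal G_t)$-stopping time, the right side takes negative values for arbitrarily small $u$. So $\underline S_t<0$ for all $t>\zeta$.

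It follows that $1_{t<\zeta^n}\to1_{t<\zeta}$ for almost every $t$, and that $\Gamma^n\to\Gamma$ on $\{\bar\tau\ne\zeta\}$. On $\{\bar\tau=\zeta\}$ we have $0\le\Gamma^n\le(S^n_{\bar\tau^n})^+\to0=\Gamma$. ∎

## 6. Proof of Theorem C

We build a game in which a statistic $\theta$ of $\mu_2$ must equal $\pm1$, must be known at time 1, and must have conditional mean zero before time 1. No such variable exists in a Brownian filtration.

### The game

Let $d=5$, $T=2$, $O=\mathbb R^5$, $\xi=0$, $\eta=0$ and $\sigma=I$. We treat the two variants together:

- $\sigma^0=\varepsilon I$ and $\psi=\sin$;
- $\sigma^0=\varepsilon\,\mathrm{diag}(0,0,0,0,1)$ and $\psi\equiv1$.

Let $\psi_t=\mathbb E[\psi(W^5_2)\mid W^5_t]$. This equals $e^{-(2-t)/2}\sin W^5_t$ in the first variant and $1$ in the second. Define smooth functions on $[0,2]$ by
$$c_1=c_2=C_1e^{-2/(1-t)}1_{t<1},\qquad c_3=C_3e^{-1/(1-t)}1_{t<1},\qquad c_4=C_4e^{-1/(t-1)}1_{t>1}.$$
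Choose the constants so that each $\rho_i(t)=c_i(t)^2\,\mathbb E[\psi_t^2]$ has integral one. Write $\bar\rho_i(t)=\int_t^2\rho_i$.

Let $\chi:\mathbb R\to[0,1]$ be smooth and positive exactly on $(-1,1)$. Let $\kappa$ be smooth and odd, with $0\le\kappa'\le1$, $\kappa'=1$ exactly on $[-1,1]$, and $\kappa'=0$ outside $[-2,2]$. Then $r-\kappa(r)$ vanishes exactly on $[-1,1]$ and elsewhere has the sign of $r$.

For $\mu\in\mathcal M$ set
$$m_5=\int x_5\,d\mu,\qquad m_i=\int x_i\,\psi(x_5-m_5)\,d\mu\quad(i\le4).$$
Define $C_b^\infty$ functions of $(m_1,\dots,m_5)$ by
$$y_1=\tanh m_4,\qquad y_2=\chi(m_4),\qquad y_3=\tanh m_5,$$
$$y_4=\kappa(m_4)+\kappa(m_2)\kappa(m_3)-\kappa(m_1).$$
All four are bounded by 8. Take $A=[-R,R]^4$ with $R=8\max_i\|c_i\|_\infty$, and
$$b=(c_1a_1,\dots,c_4a_4,0),\qquad f=-\tfrac12|a|^2,\qquad g(x,\mu)=\psi(x_5-m_5)\sum_{i\le4}x_iy_i .$$
With $G=0$, conditions (A) and (I) hold. So a weak equilibrium exists by Theorem A.

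### Reduction to four equations

Take any weak equilibrium and evaluate $m_i$ and $y_i$ at $\mu_2$. Let $Y_i(t)=\mathbb E[y_i\mid\mathcal G_t]$, in its càdlàg version. The fifth coordinate is uncontrolled, so $m_5=\varepsilon B^5_2$ and $X^5_2-m_5=W^5_2$.

Under any $P^\alpha$, the Brownian motion $W^\alpha$ is independent of $\mathcal G$, and $W^{\alpha,5}=W^5$. In both variants, for $i\le4$,
$$\mathbb E^\alpha\big[(W^\alpha_2+\sigma^0B_2)^i\,\psi(W^5_2)\mid\mathcal G\big]=0,\qquad \mathbb E^\alpha[y_i\psi(W^5_2)\mid\mathcal F_t]=Y_i(t)\psi_t .$$
Put $\hat\alpha^i_t=c_i(t)\psi_tY_i(t)$, which defines an admissible control. Then
$$J(\alpha)=\mathbb E^\alpha\!\int_0^2\big(\hat\alpha_t\cdot\alpha_t-\tfrac12|\alpha_t|^2\big)dt=\tfrac12\mathbb E\!\int_0^2|\hat\alpha_t|^2dt-\tfrac12\mathbb E^\alpha\!\int_0^2|\alpha_t-\hat\alpha_t|^2dt ,$$
because the law of $\hat\alpha$ is the same under every $P^\alpha$. So $\hat\alpha$ is the unique optimal control, and consistency gives
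$$m_i=\int_0^2\rho_i(t)\,Y_i(t)\,dt,\qquad i\le4.\tag{9}$$
The same computation gives (9) in the open-loop formulation, where the driving Brownian motion is fixed. The rest of the proof uses only (9) and $m_5=\varepsilon B^5_2$.

By (9), $m_1,m_2,m_3$ are $\mathcal G_1$-measurable and lie in $[-1,1]$, and $m_2\ge0$. Writing $\theta=m_4$, we have $y_4=\kappa(\theta)+m_2m_3-m_1$.

### Step 1. The variable $\theta$ is known at time 1

Integration by parts in (9) gives $\theta=Y_4(1)+\int_{(1,2]}\bar\rho_4\,dY_4$. Since $\kappa$ is 1-Lipschitz,
$$\mathbb E\int_{(1,2]}d[Y_4]=\mathbb E\,\mathrm{Var}(\kappa(\theta)\mid\mathcal G_1)\le\mathbb E\,\mathrm{Var}(\theta\mid\mathcal G_1)=\mathbb E\int_{(1,2]}\bar\rho_4^{\,2}\,d[Y_4].$$
But $\bar\rho_4<1$ on $(1,2]$. So $Y_4$ is constant on $[1,2]$, and $\theta=Y_4(1)=y_4$. Thus $\theta$ is $\mathcal G_1$-measurable and
$$\theta-\kappa(\theta)=m_2m_3-m_1.\tag{10}$$

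### Step 2. The event $E=\{m_2>0,\ m_2m_3=m_1\}$ is null

Near time 1, the remaining noise in $m_3$ is much larger than the remaining variation of $m_1$ and $m_2$. To quantify this, put $s(t)^2=\int_t^1\bar\rho_3^{\,2}$.

For small $h$ we have $\bar\rho_1(1-h)\le Ce^{-4/h}$. Integrating $\rho_3$ over $[1-5h/6,1-2h/3]$ shows that $\bar\rho_3\ge c\,he^{-3/h}$ on $[1-h,1-5h/6]$. Hence $s(1-h)\ge c'h^{3/2}e^{-3/h}$, and
$$\bar\rho_1(t)=\bar\rho_2(t)=o(s(t))\qquad\text{as }t\uparrow1.$$

Let $q_t=\int_0^t\rho_1Y_1\big/\int_0^t\rho_2Y_2$, with $q_t=0$ if the denominator vanishes. This variable is $\mathcal G_t$-measurable. On $E$ we have $m_3=m_1/m_2$, so
$$(m_3-q_t)/s(t)\to0\quad\text{on }E.\tag{11}$$

Since $y_3=\tanh(\varepsilon B^5_2)$, we have $dY_3=v\,dB^5$ for a continuous adapted process $v$ with values in $(0,\varepsilon]$. Therefore
$$m_3-\mathbb E[m_3\mid\mathcal G_t]=\int_t^1\bar\rho_3\,v\,dB^5=s(t)\,(v_tZ_t+e_t).$$
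Here $Z_t=s(t)^{-1}\int_t^1\bar\rho_3\,dB^5$ is standard normal and independent of $\mathcal G_t$, and
$$\mathbb E[e_t^2]\le\sup_{u\in[t,1]}\mathbb E|v_u-v_t|^2\to0 .$$

Let $H_t=(q_t-\mathbb E[m_3\mid\mathcal G_t])/(s(t)v_t)$. By (11) and $v_1>0$, the difference $Z_t-H_t$ tends to zero in probability on $E$. But $H_t$ is $\mathcal G_t$-measurable, so $P(|Z_t-H_t|\le r)\le r$ for every $r>0$. Hence $P(E)=0$.

### Step 3. The variable $\theta$ is a fair coin

Equation (9) gives
$$\mathbb E[m_iy_i]=\int_0^2\rho_i(t)\,\mathbb E[Y_i(t)^2]\,dt\ge(\mathbb Ey_i)^2.\tag{12}$$

Suppose $y_2=\chi(\theta)>0$. Then $|\theta|<1$, so $m_2m_3=m_1$ by (10), and $m_2=0$ by Step 2. Thus $m_2y_2=0$ almost surely. Since $y_2\ge0$, (12) gives $y_2=0$. Consequently $|\theta|\ge1$ and $m_2=0$.

Now (10) reads $m_1=-(\theta-\kappa(\theta))$, so $m_1y_1=m_1\tanh\theta\le0$. By (12), $Y_1(t)=0$ for all $t<1$. Hence $m_1=0$, and (10) gives $|\theta|\le1$.

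So $\theta=\pm1$, and $\mathbb E[\theta\mid\mathcal G_t]=Y_1(t)/\tanh1=0$ for all $t<1$. Thus $\theta$ is a fair coin independent of $(B_t)_{t\le1}$. It is $\mathcal G_1$-measurable, and the later increments of $B$ are independent of $\mathcal G_1$. So $\theta$ is independent of the whole of $B$. As $\theta$ is a function of $\mu_2$, the equilibrium is not strong.

Finally,
$$\hat\alpha_t=\psi_t\,\big(0,\ 0,\ c_3(t)Y_3(t),\ c_4(t)\theta\big),$$
and $Y_3(t)$ is a fixed function of $(t,B_t)$. Hence $\mu$ is a fixed function of $(B,\theta)$, and the law of $(B,\mu)$ is unique. ∎

For $\varepsilon=0$, the same game has a deterministic equilibrium, with $(m_1,\dots,m_5)=(0,\chi(0),0,0,0)$. Thus an arbitrarily small common noise can destroy every strong equilibrium.

## References

- [Ah] S. Ahuja, Wellposedness of mean field games with common noise under a weak monotonicity condition, *SIAM J. Control Optim.* 54 (2016).
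- [BHYY] E. Bayraktar, X. He, X. Yu, F. Yuan, Mean-field games with rough common noise: the compactification approach, arXiv:2602.22602.
- [BS] G. Brunick, S. Shreve, Mimicking an Itô process by a solution of a stochastic differential equation, *Ann. Appl. Probab.* 23 (2013).
- [BC] M. Burzoni, L. Campi, Mean field games with absorption and common noise with a model of bank run, *Stochastic Process. Appl.* 164 (2023). Statements and numbering follow arXiv:2107.00603 (July 2021).
- [CF] L. Campi, M. Fischer, N-player games and mean-field games with absorption, *Ann. Appl. Probab.* 28 (2018).
- [CGL] L. Campi, M. Ghio, G. Livieri, N-player games and mean-field games with smooth dependence on past absorptions, *Ann. Inst. H. Poincaré Probab. Statist.* 57 (2021).
- [CDL] R. Carmona, F. Delarue, D. Lacker, Mean field games with common noise, *Ann. Probab.* 44 (2016).
- [CRR] C. Cuchiero, C. Reisinger, S. Rigger, Optimal bailout strategies resulting from the drift controlled supercooled Stefan problem, arXiv:2111.01783.
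- [DIRT] F. Delarue, J. Inglis, S. Rubenthaler, E. Tanré, Particle systems with a singular mean-field self-excitation. Application to neuronal networks, *Stochastic Process. Appl.* 125 (2015).
- [D] J. Dianetti, Strong solutions to submodular mean field games with common noise and related McKean–Vlasov FBSDEs, arXiv:2212.12413.
- [EIL] R. Élie, T. Ichiba, M. Laurière, Large banking systems with default and recovery: a mean field game model, arXiv:2001.10206.
- [HLS] B. Hambly, S. Ledger, A. Søjmark, A McKean–Vlasov equation with positive feedback and blow-ups, *Ann. Appl. Probab.* 29 (2019).
- [HPRRS] B. Hambly, A. Petronilia, C. Reisinger, S. Rigger, A. Søjmark, Contagious McKean–Vlasov problems with common noise: from smooth to singular feedback through hitting times, arXiv:2307.10800.
- [HRR] C. Harris, P. Reny, A. Robson, The existence of subgame-perfect equilibrium in continuous games with almost perfect information: a case for public randomization, *Econometrica* 63 (1995).
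- [LL] D. Lacker, L. Le Flem, Closed-loop convergence for mean field games with common noise, *Ann. Appl. Probab.* 33 (2023).
- [LS] S. Ledger, A. Søjmark, At the mercy of the common noise: blow-ups in a conditional McKean–Vlasov problem, *Electron. J. Probab.* 26 (2021).
- [NS] S. Nadtochiy, M. Shkolnikov, Mean field systems on networks, with singular interaction through hitting times, *Ann. Probab.* 48 (2020).
- [TW] L. Tangpi, S. Wang, Mean field games with common noise via Malliavin calculus, arXiv:2405.02244.
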